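# Global well-posedness of the Maxwell-Bloch system in $L^2$ and the sharp condition on the spectral line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The initial-boundary value problem for the Maxwell-Bloch equations is considered with a square-integrable input pulse, an arbitrary spectral line and an arbitrary measurable preparation of the medium. For every normalized preparation, the problem is shown to be globally well-posed in $L^2(\mathbb R)$ if and only if the spectral line is an absolutely continuous measure. For lines with a singular part, the preparations giving no solution, one solution and a continuum of solutions are determined. The main tool is the inner-outer factorization of the transfer matrix of the medium, which replaces the bijectivity of the scattering transform.

## 1. Introduction and main results

A short light pulse tuned to an atomic transition exchanges energy coherently with the medium it crosses. The Maxwell-Bloch equations (MBEs) are the standard envelope model of this exchange, and they account for self-induced transparency [1, 2], pulse amplification [3] and superfluorescence [4]. In terms of the retarded time $t\in\mathbb R$, the distance $z\ge0$ and the detuning $k\in\mathbb R$, they read

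$$
q_z+\int_{\mathbb R}P\,d\mu(k)=0,\qquad P_t-2ikP=-2Dq,\qquad D_t=2\operatorname{Re}(q^*P). \tag{1.1}
$$

Here $q(t,z)$ is the optical field, $P(t,z,k)$ the polarization and $D(t,z,k)$ the population inversion. The spectral line is a Borel probability measure, with Lebesgue decomposition
$$d\mu=g(k)\,dk+d\mu_s .$$
Inhomogeneous broadening in the usual sense corresponds to $\mu_s=0$, and the sharp line to $\mu=\delta_0$. With $\sigma_j$ the Pauli matrices, set

$$
\rho=\begin{pmatrix}D&P\\P^*&-D\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\qquad X=ik\sigma_3+Q .
$$

The last two equations in (1.1) become $\rho_t=[X,\rho]$. They conserve the operator norm $\|\rho\|=(D^2+|P|^2)^{1/2}$.

A *state* is a measurable function of $(z,k)$, defined $dz\,d\mu$-a.e., whose values are traceless Hermitian matrices of norm at most one. It is *normalized* if the norm equals one. A *solution with input $q_0$* is a pair $(q,\rho)$ with the following properties: $\rho(t)$ is a state for each $t$; for a.e. $(z,k)$, $\rho$ is locally absolutely continuous in $t$ and solves $\rho_t=[X,\rho]$; and

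$$
q(t,z)=q_0(t)-\int_0^z\!\!\int P(t,\zeta,k)\,d\mu(k)\,d\zeta . \tag{1.2}
$$

The initial-boundary value problem (IBVP) also prescribes a state $\rho_-$, the *preparation* of the medium, with entries $D_-$ and $P_-$:

$$
\lim_{t\to-\infty}\int_0^Z\!\!\int\big\|\rho(t,z,k)-e^{ikt\sigma_3}\rho_-(z,k)e^{-ikt\sigma_3}\big\|\,d\mu\,dz=0\quad\text{for all }Z>0. \tag{1.3}
$$

The customary pointwise conditions $D\to D_-$, $e^{-2ikt}P\to P_-$ imply (1.3). Convergence in the mean is natural for $L^2$ potentials, whose scattering transforms may diverge pointwise (see [5] for the defocusing case). No decay in $t$ is required of $q$ for $z>0$.

The MBEs are the compatibility condition of the Lax pair [2]

$$
\psi_t=X\psi,\qquad \psi_z=T\psi,\qquad T(t,z,k)=\frac i2\int\frac{\rho(t,z,s)}{s-k}\,d\mu(s), \tag{1.4}
$$

and their inverse scattering transform (IST) was developed in [2–4]. Problems in which the medium is given at a finite time were reduced to Riemann-Hilbert problems by Kotlyarov [6] and Filipkovska [7].

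Uniqueness is more delicate when the medium is given at $t=-\infty$. Zakharov [3] distinguished causal from spontaneous solutions, and these were classified within the IST formalism in [4]. For the sharp line, Li and Miller [8] proved that causal solutions are unique, and that an inverted medium admits several non-causal solutions with the same input.

The strongest well-posedness theorem for the IBVP known to us is that of Biondini, Prinari and Zhang [9]. Using Zhou's bijectivity theorem [10], they obtain global well-posedness with Lipschitz dependence under three assumptions:

- the line is Lorentzian, $g=\epsilon/(\pi(k^2+\epsilon^2))$;
- $q_0\in H^{1,1}$, that is, $q_0,\ q_0',\ tq_0\in L^2$;
- $D_-=\cos d$ and $P_-=e^{ip}\sin d$, where $d$ and $p$ have bounded $k$-derivatives.

They expect the result to extend to other lines, and ask whether it holds in more general spaces.

The purpose of this work is to remove all three assumptions and to find the exact condition on the line. The results, for arbitrary $q_0\in L^2(\mathbb R)$, are as follows.

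1. If $\mu_s=0$, the IBVP is globally well-posed in $L^2$ for every preparation (Theorem 3.3). The density $g$ need only be integrable, and uniqueness holds among all solutions.
2. For general $\mu$, the number of solutions is decided by the preparation of the singular part of the line (Theorem 4.2). There is no solution if that part is polarized. If it is unpolarized, there is exactly one solution when none of it is inverted, and a continuum otherwise.
3. If $\mu_s\ne0$ and the singular part is in the ground state, the solution map is discontinuous in $L^2$ (Theorem 4.3).

Hence, **for any fixed normalized preparation, the IBVP is globally well-posed in $L^2$ if and only if $\mu$ is absolutely continuous** (Corollary 4.4).

The proofs use the transfer matrix of the second equation in (1.4), whose boundary modulus is determined by the data. If $\mu_s=0$, this matrix is outer and is determined by its modulus. A singular part of the line produces an inner factor. Discrete eigenvalues and spectral singularities play no role.

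Section 2 develops the direct problem, the propagation and the inverse problem in this form. Section 3 proves well-posedness. Section 4 treats the asymptotic states and singular lines, and Section 5 contains final remarks. An elementary lemma is proved in the Appendix.

## 2. The IST for pulses of finite energy

**Notation.** Write $k=x+iy$. Let $d\omega_k(s)=y\,ds/(\pi|s-k|^2)$ be harmonic measure for the upper half plane $\mathbb C^+$, and let $\omega=\omega_i$. Convergence *in measure* refers to $\omega$. An analytic function and its boundary values on $\mathbb R$ are denoted by the same symbol. A dagger denotes the adjoint, and $\operatorname{adj}$ the adjugate.

Fix a Lebesgue-null Borel set $\Sigma$ that carries $\mu_s$. The words "on $\Sigma$" mean almost everywhere with respect to $\mu_s$ or $dz\,d\mu_s$. For bounded $f$ and $k\in\mathbb C^+$, put

$$
\mathcal C[f](k)=\frac i2\int\frac{f(s)\,d\mu(s)}{s-k},\qquad \mathcal P[f](k)=\frac12\int\frac{y\,f(s)\,d\mu(s)}{|s-k|^2}. \tag{2.1}
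$$

If $f$ is real or Hermitian, the Hermitian part of $\mathcal C[f]$ is $-\mathcal P[f]$. The function $\mathcal P[f]$ determines $f$, is nonnegative exactly when $f$ is, and has boundary values $\frac\pi2gf$ a.e. For real $f$, put
$$\theta_f=\exp\mathcal C[\mathbf 1_\Sigma f].$$
The function $e^{\mathcal C[f]}/\theta_f$ is outer, and $\theta_f$ is inner if and only if $f\ge0$ on $\Sigma$. Constants are allowed as subscripts, as in $\theta_z$. If $\mu_s=0$, every $\theta_f$ equals $1$.

**Facts from function theory.** Let $N^+$ be the Smirnov class, consisting of the quotients $f_1/f_2$ with $f_j\in H^\infty(\mathbb C^+)$ and $f_2$ outer. Let $H^2=N^+\cap L^2(\omega)$. Membership of vectors and matrices is entrywise. We use the following classical results; see [11] for the scalar theory.

(F1) *Maximum principle.* If $F\in N^+$, then
$$\log\|F(k)\|\le\int\log\|F\|\,d\omega_k. \tag{2.2}$$
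Also, an analytic $2\times2$ matrix $F$ with $\|F\|\le1$ and $\det F=1$ is constant, because $F^\dagger=F^{-1}$ is then analytic.

(F2) *Divisibility.* An inner function $\vartheta$ divides $F$ if $F/\vartheta\in N^+$. We write $\gcd F$ for the greatest common inner divisor of the entries of $F$. Call a nonzero $\gamma\in N^+$ *regular* if the measure defining its singular inner factor is singular with respect to $\mu_s$. Products of regular functions are regular. By the canonical factorization, for regular $\gamma$ and constant $c\ge0$,
$$\gamma F\in N^+\ \text{ and }\ \theta_cF\in N^+\quad\Longrightarrow\quad F\in N^+. \tag{2.3}$$

(F3) *Beurling-Lax theorem* [12]. Let $\mathcal M$ be a closed subspace of the row vectors $H^2\times H^2$, invariant under multiplication by $H^\infty$ and containing $\vartheta(H^2\times H^2)$ for some scalar inner $\vartheta$. Then $\mathcal M=(H^2\times H^2)\Theta$, where $\Theta\in H^\infty$ is a $2\times2$ matrix with unitary boundary values.

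(F4) *Wiener-Masani theorem* [13]. Let $K$ be a positive definite $2\times2$ matrix function on $\mathbb R$ with $\det K=1$ and $\log\|K\|\in L^1(\omega)$. Then $K=G^\dagger G$ with $G\in N^+$ and $\det G=1$. (Apply the usual statement to $K/\|K\|$ and multiply by a scalar outer function.)

(F5) *Kolmogorov's theorem.* If $f_n\to0$ in $L^1(\mathbb R)$, the boundary values of $\int f_n(s)(s-k)^{-1}ds$ tend to zero in measure.

### 2.1 Direct scattering problem

Let $q\in L^2(\mathbb R)$, and let $U(t,\tau)$ solve $U_t=XU$ with $U(\tau,\tau)=I$. For real $k$ it lies in $SU(2)$, and Duhamel's formula gives, for two potentials,
$$\|\tilde U(t,\tau)-U(t,\tau)\|\le\|\tilde q-q\|_{L^1(\tau,t)}. \tag{2.4}$$
The next lemma collects continuous versions of known properties of the $SU(2)$ nonlinear Fourier series on a half line [14, 15].

**Lemma 2.1.**

(i) *For $k\in\mathbb C^+$, the matrix $Y(t,\tau)=e^{ik(t-\tau)}U(t,\tau)$ tends to $m(t,k)e_2^T$ as $\tau\to-\infty$. The vector $m$ is analytic in $k$, with $0<|m|\le1$ and $|m-e_2|\le y^{-1/2}\|q\|_{L^2(-\infty,t)}$.*

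(ii) *On $\mathbb R$, the matrix $U(t,\tau)e^{ik\tau\sigma_3}$ converges in $L^2(\omega)$ to some $\phi(t,k)\in SU(2)$ with second column $e^{-ikt}m$. Moreover $\phi(t)=U(t,\tau)\phi(\tau)$ and*
$$\int\|\phi(t,k)-e^{ikt\sigma_3}\|^2dk\le\pi\|q\|^2_{L^2(-\infty,t)}.$$

(iii) *If $q^n\to q$ in $L^2$, then $\sup_t\|\phi^n(t)-\phi(t)\|_{L^2(\omega)}\to0$.*

(iv) *For each $t$, $\gcd m(t)=1$. With $v=(1,c)^T$, the function $\det(v,m(t))$ is regular for all but countably many $c\in\mathbb C$.*

*Proof.* (i) For a unit vector $\xi$, the vector $Y\xi=(b,a)^T$ solves $b_t=2ikb+qa$, $a_t=-q^*b$. Hence $(|a|^2+|b|^2)_t=-4y|b|^2$. For $t\ge\tau$, this gives $\|Y\|\le1$ and $\int_\tau^t|b|^2\le1/(4y)$.

Let $\nu=\|q\|_{L^2(\tau,t)}$. By the Cauchy-Schwarz inequality, each entry of $Y-\operatorname{diag}(e^{2ik(t-\tau)},1)$ has modulus at most $\nu/(2\sqrt y)$. Since $Y(t,\tau)=Y(t,\sigma)Y(\sigma,\tau)$, for $\tau<\sigma\le t$ we get
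$$\|Y(t,\tau)-Y(t,\sigma)e_2e_2^T\|\le y^{-1/2}\|q\|_{L^2(-\infty,\sigma)}+e^{-2y(\sigma-\tau)}.$$
This proves locally uniform convergence and the bound on $m-e_2$. Also $m(t)=Y(t,\sigma)m(\sigma)$ and $m(\sigma)\to e_2$ as $\sigma\to-\infty$, so $m\ne0$.

(ii) Take $\xi=e_2$. Young's inequality gives $\|b\|_{L^2(\tau,t)}\le\nu/(2y)$, so $|1-a|\le\nu^2/(2y)$. The function $1-\operatorname{Re}a$ is bounded, harmonic and nonnegative. Letting $y\to\infty$ in its Poisson formula at $iy$ gives $\int(1-\operatorname{Re}a)\,dk\le\pi\nu^2/2$.

For real $k$, the matrix $V(t,\tau)=e^{-ikt\sigma_3}U(t,\tau)e^{ik\tau\sigma_3}$ lies in $SU(2)$ and has $V_{22}=a$. Therefore
$$\int\|V(t,\tau)-I\|^2dk=2\int(1-\operatorname{Re}a)\,dk\le\pi\nu^2. \tag{2.5}$$
Since $V(t,\tau)=V(t,\sigma)V(\sigma,\tau)$, the matrix $V(t,\tau)-I$ is Cauchy in $L^2(dk)$ as $\tau\to-\infty$. This gives the limit and the estimate. The Poisson formula for $Ye_2$ identifies the second column.

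(iii) Use (2.4) on a large interval $[-L,L]$ and (2.5) on its two complementary half lines.

(iv) Let $\vartheta=\gcd m(t)$. It has no factor $e^{i\alpha k}$ with $\alpha>0$, because $m(t,iy)\to e_2$ as $y\to\infty$. For $\sigma<t$, it divides
$$\operatorname{adj}Y(t,\sigma)\,m(t)=e^{2ik(t-\sigma)}m(\sigma),$$
and hence divides $m(\sigma)$. Thus $|\vartheta(i)|\ge|m(\sigma,i)|\to1$, and $\vartheta$ is constant.

The functions $\det(v,m)=m_2-cm_1$ tend to $1$ at $i\infty$, and any two of them have no common inner factor. Their singular measures are therefore mutually singular. Only countably many of these can fail to be singular with respect to the finite measure $\mu_s$. ∎

### 2.2 Propagation

**Transfer matrix of the medium.** For a state $\varrho$ and $k\in\mathbb C^+$, define $\Phi(z)$ by
$$\partial_z\Phi=\mathcal C[\varrho(z,\cdot)]\,\Phi,\qquad\Phi(0)=I.$$
This matrix is analytic in $k$, has determinant one and determines $\varrho$. It satisfies
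$$\Phi^\dagger\Phi(z)=I-2\int_0^z\Phi^\dagger\,\mathcal P[\varrho]\,\Phi\,d\zeta. \tag{2.6}$$
Consequently, for $z<z'$ and $f=\int_z^{z'}\|\varrho\|\,d\zeta\le z'-z$,
$$\log\|\Phi(z')\Phi(z)^{-1}\|\le\mathcal P[f],\qquad \theta_f\,\Phi(z')\Phi(z)^{-1}\in N^+. \tag{2.7}$$
As $y\to\infty$, uniformly over all states and bounded $z$,
$$\Phi(z,iy)=I-\frac1{2y}\int_0^z\!\!\int\varrho\,d\mu\,d\zeta+o(1/y). \tag{2.8}$$
For a solution, $\Phi(t,z)$ denotes the transfer matrix of $\rho(t)$. The quantities $U(t,\tau;z)$, $m(t,z)$ and $\phi(t,z)$ refer to the potential $q(\cdot,z)$.

**Lemma 2.2.** *Let $q_0\in L^2$. For each state $\varrho$ there is exactly one solution with input $q_0$ and $\rho(0)=\varrho$. Every solution with input $q_0$ has $q\in C([0,\infty);L^2)$ and satisfies*
$$\int_\tau^t|q(t',z)|^2dt'=\int_\tau^t|q_0|^2dt'+\int_0^z\!\!\int\big(D(\tau)-D(t)\big)\,d\mu\,d\zeta, \tag{2.9}$$
$$U(t,\tau;z)\,\Phi(\tau,z)=\Phi(t,z)\,U(t,\tau;0),\qquad k\in\mathbb C^+. \tag{2.10}$$

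The proof is in the Appendix. The use of identities such as (2.10) to propagate Weyl functions is reviewed in [16].

**Data attached to a preparation.** Given a state $\rho_-$, set $\mathcal D=\int_0^zD_-\,d\zeta$ and $\Lambda=\mathcal C[\mathcal D]$. For real $k$, set
$$\beta=\pi g\int_0^ze^{2\Lambda}P_-^*\,d\zeta,\qquad A=e^{\Lambda\sigma_3}\begin{pmatrix}1&0\\-\beta&1\end{pmatrix}. \tag{2.11}$$
These are the counterparts of the quantities that propagate the reflection coefficient in [4, 9]. With $\kappa=|e^{-2\Lambda}|=e^{\pi g\mathcal D}$, a direct computation gives
$$J:=A^\dagger A=\begin{pmatrix}\kappa^{-1}+\kappa|\beta|^2&-\kappa\beta^*\\-\kappa\beta&\kappa\end{pmatrix},\qquad \partial_zJ=-\pi g\,A^\dagger\rho_-A. \tag{2.12}$$
Since $\|\rho_-\|\le1$, it follows that
$$J(z')\le e^{\pi g(z'-z)}J(z)\quad(z<z'),\qquad \|A(z)\|^2\le e^{\pi gz}. \tag{2.13}$$

**Proposition 2.3.** *Every solution with input $q_0\in L^2$ satisfies (1.3) for a unique state $\rho_-$, and $P_-=0$ on $\Sigma$. For all $t$ and $z$,*
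$$m(t,z)=e^{\Lambda(z)}\,\Phi(t,z)\,m(t,0)\quad\text{in }\mathbb C^+, \tag{2.14}$$
$$\Phi(t,z)=\phi(t,z)\,A(z)\,\phi(t,0)^{-1}\quad\text{a.e. on }\mathbb R, \tag{2.15}$$
$$\gcd\big(\theta_z\Phi(t,z)\,m(t,0)\big)=\theta_{z-\mathcal D(z)}. \tag{2.16}$$

*Proof.* *Step 1: the weak limit of $D$.* Let $\tau_n\to-\infty$ be a sequence along which $\rho(\tau_n)$ converges weak-$*$ in $L^\infty(dz\,d\mu)$ to a state $\varrho$. Apply the Arzelà-Ascoli theorem to the integral equation for $\Phi$. It shows that $\Phi(\tau_n,z)$ tends to the transfer matrix $\Phi_\varrho(z)$ of $\varrho$ for each $k\in\mathbb C^+$. By (2.10) and Lemma 2.1(i),
$$m(t,z)\,e_2^T\Phi_\varrho(z)=\Phi(t,z)\,m(t,0)\,e_2^T .$$
Since $m\neq0$, the matrix $\Phi_\varrho$ is upper triangular, and hence so is $\mathcal C[\varrho]$. Thus $(\Phi_\varrho)_{22}=e^{-\Lambda}$ with $D_-:=\varrho_{11}$.

This proves (2.14), and (2.16) follows from Lemma 2.1(iv). Equation (2.14) determines $\Lambda$, so $D_-$ does not depend on the sequence. Therefore $D(t)\to D_-$ weak-$*$.

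*Step 2: the absolutely continuous part.* For $k\notin\Sigma$, define $\rho_-=\phi^{-1}\rho\phi$, which is independent of $t$. Then
$$\|\rho(t)-e^{ikt\sigma_3}\rho_-e^{-ikt\sigma_3}\|\le2\|\phi(t,z)-e^{ikt\sigma_3}\|.$$
The right side is bounded, and for each $z$ it tends to zero in measure. This gives (1.3) off $\Sigma$. In particular, the $(1,1)$ entry of $\rho_-$ agrees there with the function $D_-$ of Step 1.

*Step 3: proof of (2.15).* On $\mathbb R$, the matrix $\hat A=\phi(t,z)^{-1}\Phi(t,z)\phi(t,0)$ has determinant one. By (2.14), its second column is $e^{-\Lambda}e_2$. It therefore has the form (2.11) with some $\hat\beta$ in place of $\beta$.

For a.e. $x$ we have $\sup_y\mathcal P[1](x+iy)<\infty$. By (2.7), Fubini's theorem and dominated convergence, we may let $y\to0$ in (2.6). For each $z$ and a.e. real $k$, this gives
$$\hat A^\dagger\hat A(z)=I-\pi g\int_0^z\hat A^\dagger\rho_-\hat A\,d\zeta .$$
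The $(2,1)$ entry is the linear Volterra equation
$$\kappa\hat\beta=\pi g\int_0^z\kappa\,(e^{2\Lambda}P_-^*+D_-\hat\beta)\,d\zeta.$$
Its only locally bounded solution is $\beta$.

*Step 4: the singular part.* We claim that
$$\|\rho\|\le|D_-|\quad\text{on }\Sigma. \tag{2.17}$$
Fix $t$ and suppress it. Let $R=\Phi(z')\Phi(z)^{-1}$, and take a partition $z=\zeta_0<\dots<\zeta_N=z'$ of mesh $\eta$. By Lemma 2.1(iv), choose $v$ so that each matrix $B_j=(v,m(\zeta_j))$ has a regular determinant $\gamma_j$. Put $\lambda_j=\Lambda(\zeta_j)-\Lambda(\zeta_{j-1})$. By (2.14) and (2.7),
$$L_j:=\operatorname{adj}(B_j)\,\Phi(\zeta_j)\Phi(\zeta_{j-1})^{-1}B_{j-1}=\begin{pmatrix}\gamma_{j-1}e^{\lambda_j}&0\\ \ell_j&\gamma_je^{-\lambda_j}\end{pmatrix},\qquad\theta_\eta\ell_j\in N^+ .$$
Also $\theta_{f_j}e^{\pm\lambda_j}\in N^+$, where $f_j=\int_{\zeta_{j-1}}^{\zeta_j}|D_-|\,d\zeta$.

Since the $L_j$ are triangular, each term in an entry of $L_N\cdots L_1$ contains at most one factor $\ell_j$. With $f=\sum f_j$, it follows that $\theta_{f+\eta}L_N\cdots L_1\in N^+$. Moreover,
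$$B_NL_N\cdots L_1\operatorname{adj}B_0=\gamma_0\cdots\gamma_N\,R,$$
so (2.3) yields $\theta_{f+\eta}R\in N^+$.

Let $w=|D_-|$ on $\Sigma$ and $w=1$ elsewhere. Then $\exp\mathcal C\big[\eta\mathbf 1_\Sigma+\int_z^{z'}w\,d\zeta\big]\,R$ belongs to $N^+$, and by (2.7) its boundary norm is at most one. Apply (2.2) and let $\eta\to0$:
$$\log\|\Phi(z')\Phi(z)^{-1}\|\le\int_z^{z'}\mathcal P[w]\,d\zeta .$$

Divide by $z'-z$ and let $z'\downarrow z$, for $k$ in a countable dense set. For a.e. $z$, the left side tends to the largest eigenvalue of $-\mathcal P[\rho]$. This equals $\|\mathcal P[\rho]\|$, because $\rho$ is traceless. Hence $\mathcal P[wI\pm\rho]\ge0$ throughout $\mathbb C^+$, so $\|\rho\|\le w$. This proves (2.17).

On $\Sigma$ we now have
$$\|\rho(t)-D_-\sigma_3\|^2=\|\rho\|^2-2D(t)D_-+D_-^2\le2D_-\big(D_--D(t)\big).$$
By Step 1, the integral of the right side over $[0,Z]\times\Sigma$ tends to zero. Thus (1.3) holds with $\rho_-=D_-\sigma_3$ on $\Sigma$. Uniqueness of $\rho_-$ is clear from (1.3). ∎

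### 2.3 Inverse problem

We construct the transfer matrix at $t=0$ from the conditions (2.15) and (2.16). The following lemma, in the spirit of Potapov's multiplicative representation [17], recognizes transfer matrices.

**Lemma 2.4.** *Let $\hat\Phi(z)$, $z\ge0$, be analytic $2\times2$ matrices on $\mathbb C^+$ with determinant one. Suppose that $\hat\Phi(0)=I$ and*
$$\log\|\hat\Phi(z')\hat\Phi(z)^{-1}\|\le(z'-z)\,\mathcal P[1],\qquad z<z'. \tag{2.18}$$
*Then there are matrices $u(z)\in SU(2)$, independent of $k$, such that $u\hat\Phi$ is the transfer matrix of a state.*

*Proof.* Multiplying by such matrices, we may assume that $\hat\Phi(z,i)$ is positive definite. A $2\times2$ matrix of determinant one has the same norm as its inverse. So (2.18) shows that $\hat\Phi^\dagger\hat\Phi(z,i)$ is locally Lipschitz in $z$, and the same holds for its square root $\hat\Phi(z,i)$.

The function $F=e^{(z'-z)\mathcal C[1]}\hat\Phi(z')\hat\Phi(z)^{-1}$ satisfies $\|F\|\le1$ and $F(i)=I+O(z'-z)$. An analytic function $h$ with $\operatorname{Re}h\ge0$ obeys $|h(k)|\le C(k)|h(i)|$, with $C$ locally bounded. Taking $h=\xi^\dagger(I-F)\xi$ gives $F=I+O(z'-z)$ locally uniformly in $k$.

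Thus $\hat\Phi$ is locally Lipschitz in $z$, locally uniformly in $k$. By Vitali's theorem, for a.e. $z$ the matrix $\hat T=(\partial_z\hat\Phi)\hat\Phi^{-1}$ exists for all $k$ and is analytic. It is traceless, and by (2.18) its Hermitian part has norm at most $\mathcal P[1]$.

The Herglotz representation of nonnegative harmonic functions now gives
$$\hat T=\mathcal C[\hat\varrho]+\Omega(z),$$
where $\hat\varrho$ is traceless Hermitian with $\|\hat\varrho\|\le1$, and $\Omega\in\mathfrak{su}(2)$ is locally bounded. The Poisson kernels span a dense subspace of $L^2(\mu)$. Hence $z\mapsto\hat\varrho(z,\cdot)$ is measurable into that space, and $\hat\varrho$ defines a state.

Finally, solve $u_z=-u\Omega$ with $u(0)=I$. Then $u\hat\Phi$ is the transfer matrix of $u\hat\varrho u^{-1}$. ∎

From now on, $m_0$ and $\phi_0$ denote the functions of Lemma 2.1 for the potential $q_0$ at $t=0$.

**Proposition 2.5.** *Let $q_0\in L^2$, and let $\rho_-$ be a state with $P_-=0$ on $\Sigma$. Let $v=(1,c)^T$ be such that $\gamma=\det(v,m_0)$ is regular. Then the IBVP has a solution for which $\theta_{z+\mathcal D(z)}$ divides $\theta_z\Phi(0,z)v$ for every $z$.*

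*Proof.* *The inner factor.* Put
$$B=(v,m_0),\qquad\Delta=\operatorname{diag}(\theta_{z+\mathcal D},\theta_{z-\mathcal D}),\qquad\mathcal M_z=\{f\in H^2\times H^2:\ fB\Delta^{-1}\in N^+\}.$$
This closed invariant subspace contains the rows of $\theta_{2z}I$ and of $\Delta\operatorname{adj}B$. By (F3), $\mathcal M_z=(H^2\times H^2)\Theta_z$. Thus there are matrices $N_j\in N^+$ such that
$$\Theta_zB=N_1\Delta,\qquad\Delta\operatorname{adj}B=N_2\Theta_z,\qquad\theta_{2z}I=N_3\Theta_z. \tag{2.19}$$

Take determinants. The first identity and (2.3) show that $\theta_{2z}$ divides $\det\Theta_z$. By the other two, the quotient divides both $\gamma$ and $\theta_{2z}$, so it is constant. We normalize $\det\Theta_z=\theta_{2z}$.

The first identity also gives $\gcd(\Theta_zm_0)=\theta_{z-\mathcal D}\vartheta$ with $\vartheta$ inner. Apply the other two identities to $m_0=Be_2$. They show that $\theta_{z-\mathcal D}\vartheta$ divides $\gamma\theta_{z-\mathcal D}$ and $\theta_{2z}m_0$. Since $\gcd m_0=1$, the function $\vartheta$ divides both $\gamma$ and $\theta_{2z}$. Hence
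$$\gcd(\Theta_zm_0)=\theta_{z-\mathcal D}. \tag{2.20}$$

The functions $z\pm\mathcal D$ are nondecreasing in $z$, so the spaces $\mathcal M_z$ decrease. Therefore $\Theta_{z'}\Theta_z^{-1}\in N^+$ for $z<z'$. (If $\mu_s=0$, one simply takes $\Theta_z=I$.)

*The outer factor.* By (2.13), $0\le\log\|J(z)\|\le\pi zg$, which is integrable. By (F4) there is $G_z\in N^+$ with $\det G_z=1$ and
$$G_z^\dagger G_z=\Theta_z\phi_0J(z)\phi_0^\dagger\Theta_z^\dagger\quad\text{on }\mathbb R.$$
Take $G_0=\Theta_0=I$ and set $\hat\Phi(z)=\theta_{-z}G_z\Theta_z$. Then $\det\hat\Phi=1$ and
$$\hat\Phi^\dagger\hat\Phi=\phi_0J\phi_0^\dagger\quad\text{on }\mathbb R. \tag{2.21}$$

The matrix $e^{(z'-z)\mathcal C[1]}\hat\Phi(z')\hat\Phi(z)^{-1}$ is a scalar outer function times $G_{z'}\Theta_{z'}\Theta_z^{-1}G_z^{-1}$, so it lies in $N^+$. By (2.13) and (2.21), its boundary norm is at most one. Thus (2.2) gives (2.18). Lemmas 2.4 and 2.2 now provide a solution with input $q_0$ and $\Phi(0,z)=u(z)\hat\Phi(z)$. The stated divisibility follows from (2.19).

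*The boundary condition.* By Proposition 2.3, this solution has some preparation $\tilde\rho_-$, with $\tilde P_-=0$ on $\Sigma$. Comparing (2.16) with (2.20) gives $\tilde{\mathcal D}=\mathcal D$ on $\Sigma$. Comparing (2.15) with (2.21) gives $\tilde J=J$.

By (2.12), it follows that $g\tilde{\mathcal D}=g\mathcal D$ and $\tilde\beta=\beta$. Hence $\tilde D_-=D_-$ a.e. and $\tilde\Lambda=\Lambda$. Differentiating $\beta$ in $z$ then gives $g\tilde P_-=gP_-$. Thus $\tilde\rho_-=\rho_-$. ∎

## 3. Well-posedness of the MBEs

We compare two solutions through the quotient $W=\tilde\Phi\Phi^{-1}$ of their transfer matrices. By (2.15), on $\mathbb R$,
$$W=\tilde\phi(t,z)\,H\,\phi(t,z)^{-1},\qquad H=\tilde A(z)\,\tilde\phi(t,0)^{-1}\phi(t,0)\,A(z)^{-1}. \tag{3.1}$$
The unknown fields enter only through unitary factors. The boundary norm $\|W\|=\|H\|$ therefore depends on the data alone.

**Lemma 3.1.** *Let $q_0\in L^2$. If $P_-=0$ and $D_-\le0$ on $\Sigma$, the IBVP has at most one solution.*

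*Proof.* Take two solutions and set $t=0$. Then $H=I$, so $W$ has unitary boundary values.

We claim that $W\in N^+$. By (2.7), $\theta_{2z}W\in N^+$, which proves the claim if $\mu_s=0$. In general, (2.17) gives $\|\rho\|\le-D_-$ on $\Sigma$. So $\Psi=e^{-\Lambda}\Phi$ and $\tilde\Psi=e^{-\Lambda}\tilde\Phi$ lie in $N^+$, by (2.7). Choose $v$ with $\gamma=\det(v,m_0)$ regular. By (2.14),
$$\Phi\cdot(v,m_0)=(\Psi v,m)\,e^{\Lambda\sigma_3},\qquad\tilde\Phi\cdot(v,m_0)=(\tilde\Psi v,\tilde m)\,e^{\Lambda\sigma_3}.$$
Hence $\det(\Psi v,m)=\gamma$ and $\gamma W=(\tilde\Psi v,\tilde m)\operatorname{adj}(\Psi v,m)\in N^+$. The claim follows from (2.3).

By (F1), $W$ is constant in $k$, and by (2.8) it equals $I$. This holds for all $z$, so $\tilde\rho(0)=\rho(0)$. The solutions coincide by Lemma 2.2. ∎

**Lemma 3.2.** *Let $W_n\in N^+$ be $2\times2$ matrices with $\det W_n=1$. Suppose that $W_n(iy)\to I$ as $y\to\infty$, uniformly in $n$, and that $h_n=\log\|W_n\|\to0$ in $L^1(\mathbb R)$. Then $W_n\to I$ in measure on $\mathbb R$.*

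*Proof.* The outer functions
$$O_n(k)=\exp\Big(\frac i\pi\int\frac{h_n(s)}{s-k}\,ds\Big)$$
tend to $1$ locally uniformly in $\mathbb C^+$ and, by (F5), in measure on $\mathbb R$. By (2.2), $F_n=O_nW_n$ satisfies $\|F_n\|\le1$.

Any locally uniform subsequential limit of $F_n$ has determinant one. It is constant by (F1), and equals $I$ by the condition at $i\infty$. Hence $F_n(i)\to I$, and
$$\int\|F_n-I\|^2d\omega\le\int\operatorname{tr}\big[(F_n-I)^\dagger(F_n-I)\big]d\omega\le4-2\operatorname{Re}\operatorname{tr}F_n(i)\to0 .\qquad∎$$

**Theorem 3.3 (Global well-posedness).** *Let $d\mu=g\,dk$, where $g$ is any probability density. For every $q_0\in L^2(\mathbb R)$ and every state $\rho_-$, the IBVP has exactly one solution, and $q\in C([0,\infty);L^2(\mathbb R))$. Moreover:*

(i) *Let $Z>0$. If $q_0^n\to q_0$ in $L^2$ and $\rho_-^n\to\rho_-$ in $L^1([0,Z]\times\mathbb R;dz\,d\mu)$, then*
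$$\sup_{z\le Z}\|q^n(\cdot,z)-q(\cdot,z)\|_{L^2}\to0,\qquad\varepsilon_n:=\sup_{t\in\mathbb R}\int_0^Z\!\!\int\|\rho^n-\rho\|\,d\mu\,dz\to0 .$$

(ii) *If two solutions have the same preparation and $\delta=\|\tilde q_0-q_0\|_{L^1}<\infty$, then*
$$|\tilde q(t,z)-q(t,z)|\le|\tilde q_0(t)-q_0(t)|+\frac2\pi\int\log\big(1+\delta\,(e^{\pi zg(k)}-1)\big)\,dk. \tag{3.2}$$

*Proof.* Since $\mu_s=0$, all conditions on $\Sigma$ are void. Existence, uniqueness and continuity in $z$ follow from Proposition 2.5 and Lemmas 3.1 and 2.2.

(i) By (F5), $\Lambda^n-\Lambda\to0$ in measure, uniformly in $z\le Z$. On each set $\{g\le M\}$, the functions $e^{\pm\Lambda}$ and $e^{\pm\Lambda^n}$ are uniformly bounded. So (2.11) and dominated convergence give $A^n-A\to0$ in measure, uniformly in $z\le Z$.

Take arbitrary sequences $t_n\in\mathbb R$ and $z_n\in[0,Z]$. Form $W_n=\Phi^n\Phi^{-1}$ and $H_n$ at $(t_n,z_n)$, as in (3.1). By the above and Lemma 2.1(iii) applied to the inputs, $H_n\to I$ in measure. By (2.13),
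$$0\le\log\|W_n\|=\log\|H_n\|\le\pi Zg ,$$
so $\log\|W_n\|\to0$ in $L^1(\mathbb R)$. The other hypotheses of Lemma 3.2 follow from (2.7) and (2.8). Hence $W_n\to I$ in measure.

By (3.1), $\phi^n(t_n,z_n)-\phi(t_n,z_n)\to0$ in measure. As the sequences were arbitrary,
$$\sup_{t\in\mathbb R,\ z\le Z}\int\|\phi^n-\phi\|\,g\,dk\to0.$$
Since $\rho=\phi\rho_-\phi^{-1}$, it follows that $\varepsilon_n\to0$.

For $z\le Z$, equations (1.2) and (2.9) give
$$|(q^n-q)-(q_0^n-q_0)|\le\varepsilon_n,$$
$$\big|\|q^n(\cdot,z)\|^2_{L^2}-\|q(\cdot,z)\|^2_{L^2}\big|\le\big|\|q_0^n\|^2_{L^2}-\|q_0\|^2_{L^2}\big|+2\varepsilon_n .$$
Thus, whenever $z_n\to z$ in $[0,Z]$, we have $q^n(\cdot,z_n)\to q(\cdot,z)$ in $L^2_{\rm loc}$ with convergence of norms, and hence in $L^2$. This proves the uniform convergence.

(ii) Here $H=AuA^{-1}$ with $u$ unitary, and $\|u-I\|\le\delta$ by (2.4). To estimate $\|H\|$, the singular value decomposition allows us to take $A=\operatorname{diag}(\alpha,\alpha^{-1})$ with $1\le\alpha^2\le e^{\pi zg}$. Then $H-u$ is off-diagonal, with entries of modulus at most $(\alpha^2-1)\delta$. Thus
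$$\|H\|\le1+\delta(e^{\pi zg}-1).$$
By (2.8) and (2.2),
$$\frac12\Big\|\int_0^z\!\!\int(\tilde\rho-\rho)\,d\mu\,d\zeta\Big\|=\lim_{y\to\infty}y\log\|W(iy)\|\le\frac1\pi\int\log\|H\|\,dk .$$
Together with (1.2), this gives (3.2). ∎

**Remark 3.4.** The last term of (3.2) tends to zero with $\delta$ for every $g$, and does not depend on the size of the inputs. For bounded $g$ it is at most $2ze^{\pi z\|g\|_\infty}\delta$, which is a global Lipschitz bound. For the Lorentzian line, this bound is $2ze^{z/\epsilon}\delta$.

## 4. Asymptotic states and singular spectral lines

In this section $\mu$ is again arbitrary.

**Final state of the medium.** The MBEs are invariant under
$$\check q(t,z)=q^*(-t,z),\qquad\check\rho(t)=\sigma_1\rho(-t)\sigma_1.$$
Put $n(z)=\sigma_1\check m(0,z)$ and $s_{11}(z)=\det(n(z),m(0,z))$. The function $s_{11}(z)\in H^\infty$ is the usual analytic scattering coefficient of $q(\cdot,z)$. Applying Proposition 2.3 to both $(q,\rho)$ and $(\check q,\check\rho)$, and using (2.9), we obtain the following.

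**Proposition 4.1.** *Every solution with input $q_0\in L^2$ satisfies the analogue of (1.3) as $t\to+\infty$, with a state $\rho_+$ such that $P_+=0$ on $\Sigma$. With $\mathcal D_+=\int_0^zD_+\,d\zeta$, one has $n(z)=e^{-\mathcal C[\mathcal D_+]}\Phi(0,z)n(0)$, and therefore*
$$\gcd\big(\theta_z\Phi(0,z)n(0)\big)=\theta_{z+\mathcal D_+},\qquad s_{11}(z)=e^{\mathcal C[\mathcal D-\mathcal D_+]}s_{11}(0). \tag{4.1}$$
*Moreover,*
$$\|q(\cdot,z)\|^2_{L^2}=\|q_0\|^2_{L^2}+\int(\mathcal D-\mathcal D_+)\,d\mu. \tag{4.2}$$

In particular, $q(t,z)-q_0(t)\to0$ as $t\to\pm\infty$, by (1.2) and the Riemann-Lebesgue lemma. So the decay condition on $q$ imposed in [9] holds automatically whenever the input satisfies it.

**Number of solutions.**

**Theorem 4.2 (Trichotomy).** *Let $\mu$ be any probability measure, $q_0\in L^2(\mathbb R)$, and $\rho_-$ any state.*

(a) *If $P_-\neq0$ on a set of positive $dz\,d\mu_s$ measure, the IBVP has no solution.*

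(b) *If $P_-=0$ and $D_-\le0$ $dz\,d\mu_s$-a.e., it has exactly one solution.*

(c) *In the remaining case, it has a continuum of solutions with pairwise distinct fields $q\in C([0,\infty);L^2)$.*

*Proof.* Part (a) follows from Proposition 2.3. Part (b) follows from Proposition 2.5 and Lemma 3.1.

In case (c), $D_->0$ on a set of positive $dz\,d\mu_s$ measure. Hence there are rationals $0\le z_0<z_1$ such that $\int_{z_0}^{z_1}D_-\,d\zeta>0$ on a set of positive $\mu_s$ measure. By Proposition 2.5 there is a solution on $[0,z_0]$. It can be continued by any solution with input $q(\cdot,z_0)$ and the shifted preparation. We may therefore assume $z_0=0$.

For all but countably many $c\in\mathbb C$, Proposition 2.5 gives a solution associated with $v=(1,c)^T$. Suppose that two different vectors $v$ and $\tilde v$ give the same field. At $(t,z)=(0,z_1)$, equation (3.1) gives $W=I$ on $\mathbb R$. Since $\theta_{2z_1}(W-I)\in N^+$, we get $\tilde\Phi=\Phi$ in $\mathbb C^+$.

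Thus $\theta_{z_1+\mathcal D}$ divides both $\theta_{z_1}\Phi v$ and $\theta_{z_1}\Phi\tilde v$. As $v$ and $\tilde v$ form a basis, it divides $\theta_{z_1}\Phi$, and hence $\theta_{z_1}\Phi m_0$. By (2.16), this forces $\mathcal D(z_1)\le0$ on $\Sigma$, a contradiction. ∎

For example, a fully inverted medium with zero input admits a nonzero solution if and only if $\mu_s\ne0$. This includes singular continuous lines, and lines whose singular part has arbitrarily small mass.

**Loss of continuity.** Even when the solution is unique, a singular line can trap a fixed amount of energy from one pulse while trapping none from pulses arbitrarily close to it.

**Theorem 4.3.** *Suppose that $\mu_s\ne0$ and $\rho_-=-\sigma_3$ on $\Sigma$. For every $Z>0$, the solution map $q_0\mapsto q$ is not continuous from $L^2(\mathbb R)$ to $C([0,Z];L^2(\mathbb R))$.*

*Proof.* *Choice of the input.* Consider the auxiliary solution with zero input and $\rho(0)\equiv\sigma_1$. (For $\mu=\delta_0$, it is one of the self-similar solutions discussed in [8].) For this solution, $m_0=e_2$, $n(0)=e_1$ and $\Phi(0,z)=\exp(z\,\mathcal C[1]\sigma_1)$.

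The two entries of either column of $\theta_z\Phi$ differ by $\pm\theta_ze^{-z\mathcal C[1]}$, which is outer. So (2.16) and (4.1) give $\mathcal D=z$ and $\mathcal D_+=-z$ on $\Sigma$. Let $q_0\in L^2$ be the field of this solution at $z=Z$. By (4.1), its scattering coefficient $s_{11}$ is divisible by $\theta_{2Z}$.

*The solution with input $q_0$.* Now solve the IBVP with this input and the given preparation. Write $\Phi=\Phi(0,Z)$ and $n_0=n(0)$, and choose $v$ with $\gamma=\det(v,m_0)$ regular. By Cramer's rule, $\gamma n_0=s_{11}v+\det(v,n_0)m_0$. Hence
$$\gamma\,\theta_Z\Phi n_0=s_{11}\,\theta_Z\Phi v+\det(v,n_0)\,\theta_Z\Phi m_0 .$$
Both terms on the right are divisible by $\theta_{2Z}$, the second by (2.16). By (2.3), so is $\theta_Z\Phi n_0$. Then (4.1) gives $\mathcal D_+(Z)=Z$ on $\Sigma$.

*Truncated inputs.* Let $q_0^j=\mathbf 1_{[-j,j]}q_0$, so that $q_0^j\to q_0$ in $L^2$. The scattering coefficient of $q_0^j$ is entire and not identically zero, hence regular. By (4.1) and (2.3), $\theta_{\mathcal D-\mathcal D_+^j}\in N^+$. Therefore $\mathcal D_+^j(Z)=-Z$ on $\Sigma$.

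Suppose that $q^j(\cdot,z)\to q(\cdot,z)$ in $L^2$ for each $z\le Z$. Off $\Sigma$ we have $\rho=\phi\rho_-\phi^{-1}$. So Lemma 2.1(iii) and dominated convergence in $z$ give
$$\sup_t\int_0^Z\!\!\int\|\rho^j-\rho\|\,g\,dk\,dz\to0.$$
Hence $\int(\mathcal D_+^j-\mathcal D_+)g\,dk\to0$ at $z=Z$. By (4.2),
$$\|q^j(\cdot,Z)\|^2_{L^2}-\|q(\cdot,Z)\|^2_{L^2}\to2Z\mu_s(\mathbb R)>0,$$
which is a contradiction. ∎

**Corollary 4.4 (Sharp condition on the line).** *Fix a probability measure $\mu$ and a normalized preparation $\rho_-$. The following are equivalent.*

(i) *The IBVP has a unique solution for every $q_0\in L^2$, and $q_0\mapsto q$ is continuous from $L^2$ to $C([0,Z];L^2)$ for every $Z>0$.*

(ii) *The measure $\mu$ is absolutely continuous.*

*Proof.* Theorem 3.3 shows that (ii) implies (i). If (i) holds, Theorem 4.2 and $\|\rho_-\|=1$ force $\rho_-=-\sigma_3$ on $\Sigma$. Theorem 4.3 then gives $\mu_s=0$. ∎

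## 5. Concluding remarks

The contrast between the Lorentzian line [9] and the sharp line [8] is an instance of a general dichotomy. What matters for well-posedness is the absolute continuity of the line. Its width, smoothness and boundedness are irrelevant, because integrability of $g$ already supplies the logarithmic integrability needed in (F4).

Theorem 3.3 places the MBEs in their energy space, as Tsutsumi's theorem [18] does for the cubic NLS equation in $L^2$. It answers the question about more general spaces raised in [9]. Since its uniqueness statement assumes nothing about the scattering data of a competing solution, it also shows that the solutions of [9] are the only ones, with no causality requirement.

The dependence on the data proved here is continuous in $L^2$, with the quantitative bound (3.2) for $L^1$ perturbations. We do not claim Lipschitz dependence in the $L^2$ norm, or persistence of $H^{1,1}$ regularity for rough lines and preparations. It would be interesting to treat inputs of negative Sobolev regularity, and to parametrize all the solutions in Theorem 4.2(c).

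## Appendix: Proof of Lemma 2.2

*Existence and uniqueness.* For a continuous function $p$ on $[-L,L]\times[0,Z]$, let $U=U(t,0;\zeta)$ correspond to the potential $q_0+p(\cdot,\zeta)$. Define
$$\mathcal Fp(t,z)=-\int_0^z\!\!\int(U\varrho U^{-1})_{12}\,d\mu\,d\zeta .$$
This function is continuous, by dominated convergence. Solutions with $\rho(0)=\varrho$ correspond exactly to fixed points $p=q-q_0$. By (2.4),
$$\sup_{|t|\le L}|\mathcal Fp-\mathcal F\tilde p|(t,z)\le2L\int_0^z\sup_{|t|\le L}|p-\tilde p|(t,\zeta)\,d\zeta .$$
So $\mathcal F$ is a contraction in the norm $\sup e^{-4Lz}|p|$. Since $L$ and $Z$ are arbitrary, there is exactly one global solution.

*Energy.* Equations (1.1) give $\partial_z|q|^2=-\int D_t\,d\mu$, which integrates to (2.9). It follows that $q(\cdot,z)\in L^2$ and
$$\big|\|q(\cdot,z')\|^2_{L^2}-\|q(\cdot,z)\|^2_{L^2}\big|\le2|z'-z|.$$
Together with $|q(t,z')-q(t,z)|\le|z'-z|$, this gives continuity in $L^2$.

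*Compatibility.* Fix $k\in\mathbb C^+$. Since $s/(s-k)$ is bounded on $\mathbb R$, the matrix $T$ in (1.4) can be differentiated in $t$ under the integral sign. For a.e. $z$ this gives
$$T_t=[X,T]-\frac12\int[\sigma_3,\rho]\,d\mu=[X,T]+Q_z .$$
With $U=U(t,\tau;z)$, we obtain $(U^{-1}TU)_t=U^{-1}Q_zU$.

By (1.2), $z\mapsto q(\cdot,z)$ is Lipschitz and a.e. differentiable in $L^2(\tau,t)$. Duhamel's formula therefore gives $U^{-1}U_z=\int_\tau^tU^{-1}Q_zU\,dt'$ for a.e. $z$. Hence
$$U_z=T(t)U-UT(\tau).$$
The matrix $\Phi(t,z)U(t,\tau;0)\Phi(\tau,z)^{-1}$ solves the same linear equation and has the same value at $z=0$. This proves (2.10). ∎
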